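\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\fix}{fix}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\UN}{\mathcal U_N}
\newcommand{\SU}{\mathcal{SU}_N}
\newcommand{\T}{\mathcal T}
\newcommand{\tp}{\mathsf T}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\mbf}{\mathbf}

\title[Asymptotic freeness for all states and representations]{Asymptotic freeness of unitary tensors for arbitrary states and arbitrary representations}
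\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine when tensors built from independent $N\times N$ Haar unitary matrices $U_\ell$ are asymptotically free for every state. Collins, Gaudreau Lamarre and Male proved that the matrices $U_\ell^{\otimes K_1}\otimes (U_\ell^{\tp})^{\otimes K_2}\otimes V_\ell$ are asymptotically free in expectation, for fixed exponents, under a permutation invariance hypothesis and a growth condition on the unitaries $V_\ell$. We remove both hypotheses, prove almost sure convergence, and let the exponents be arbitrary functions of $N$. The only obstruction is that $N$ divides both of them. More generally, the tensor powers may be replaced by any representation of $\UN\times\UN$ without a one-dimensional subrepresentation. A nontrivial moment then has mean $O(1/N)$ and exceeds $t$ in modulus with probability at most $2e^{-cNt^2}$, where $c$ is absolute. Both rates are optimal. The proof rests on an estimate for simultaneous conjugacy classes that is uniform over all representations.
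\end{abstract}

\maketitle

\section{Introduction}

\subsection{Absorption for Non-Tracial States}

This paper is concerned with random matrix versions of Fell's absorption principle. In one of its forms, the principle says that free Haar unitaries $u_\ell$ remain free Haar unitaries, for the product trace, after they are tensored with arbitrary unitaries $v_\ell$. Together with Voiculescu's theorem \cite{Voi}, it shows that if $U_1,\dots,U_L$ are independent $N\times N$ Haar unitary matrices, then the matrices $U_\ell\otimes V_\ell$ are asymptotically free for the normalized trace. More general tensor products, again with traces and trace invariants, are studied in \cite{CGL,NP}.

An entangled state does not factorize over the legs of a tensor product, and this argument then breaks down. The following theorem of Collins, Gaudreau Lamarre and Male, proved by means of traffic probability, is the closest predecessor of our work.

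\begin{theorem}[{\cite{CGLM}}]\label{th:CGLM}
Fix $K_1\ge1$ and $K_2,K_3\ge0$. Let $\mbf V=(V_1,\dots,V_L)$ be unitary random matrices in $\mathrm M_N(\C)^{\otimes K_3}$, independent of the $U_\ell$, and let
\begin{equation}\label{eq:CGLM}
W_\ell=U_\ell^{\otimes K_1}\otimes (U_\ell^{\tp})^{\otimes K_2}\otimes V_\ell,\qquad \ell=1,\dots,L.
\end{equation}
Let $\psi_N$ be a state. Suppose that $\psi_N$ or the law of $\mbf V$ is invariant under conjugation by tensor powers of permutation matrices, and that $\mbf V$ satisfies the Mingo--Speicher bound. Then $(W_1,\dots,W_L)$ converges in expectation, for $\psi_N$, to a Haar unitary system.
\end{theorem}

The Mingo--Speicher bound restricts the growth of the graph sums of $\mbf V$. We do not recall it, as it plays no role below.

\subsection{Large Representations}

The first two factors of \eqref{eq:CGLM} form a representation of $\UN\times\UN$ evaluated at $(U_\ell,U_\ell^{\tp})$, where $\UN$ is the unitary group. It is natural to ask how fast this representation may grow with $N$. Three recent lines of work bear on the question.

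The first concerns operator norms. Bordenave and Collins \cite{BC} proved strong asymptotic freeness of $U_\ell^{\otimes k}\otimes\overline U_\ell^{\otimes l}$, away from the fixed vectors, when $k+l\le c\log N/\log\log N$. Magee and de la Salle \cite{MdlS} reached representations of dimension $\exp(N^{1/42-\delta})$, and Chen, Garza-Vargas and van Handel \cite{CGV} reached $\exp(N^{1/3-\delta})$. For the standard representation, \cite{CGV} also allows matrix coefficients of dimension $e^{o(N)}$. Strong convergence is a different property from the one that we study, and it is false in our generality (Section \ref{sec:strong}).

The second concerns characters. The law of a single word $w(\mbf U)$ is invariant under conjugation, so $\E\,\rho(w(\mbf U))$ is a scalar if $\rho$ is irreducible. Following work of Avni, Glazer and Larsen \cite{AGL}, Avni, Glazer, Keevash and Lifshitz \cite{AGKL} obtained character bounds that control this scalar for all $\rho$. Their bounds yield convergence in expectation when $K_2=0$. If transposes are present, one needs the joint law of two words. This law is invariant only under simultaneous conjugation, and its Fourier coefficients are no longer scalars.

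The third is the hypercontractivity theory of Ellis, Kindler, Lifshitz and Minzer \cite{EKLM}, which controls the moments of polynomials under the Haar measure. Like these three lines of work, we sort representations by their degree. Our task is to control means and high moments for the joint law of several words, which may be singular, with no bound on the degree.

\subsection{Main Result and Corollaries}

Throughout, $N\ge2$, and representations are continuous, unitary and finite-dimensional. We write $\tr=N^{-1}\Tr$. The free probability terms are recalled in Section \ref{sec:free}.

\begin{definition}
A representation of $\UN^r$ is \emph{admissible} if it has no one-dimensional subrepresentation.
\end{definition}

Our main result is the following.

\begin{theorem}\label{th:main}
There are absolute constants $C,c>0$ with the following property. Consider the family $\mbf W=(W_1,\dots,W_L)$ given by
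\[W_\ell=\pi(U_\ell,U_\ell^{\tp})\otimes V_\ell,\]
and a state $\psi$ on the matrix algebra containing it, where
\begin{itemize}
\item $\mbf U=(U_1,\dots,U_L)$ are independent $N\times N$ Haar unitary matrices;
\item $\pi$ is an admissible representation of $\UN\times\UN$;
\item $\mbf V=(V_1,\dots,V_L)$ are unitary matrices of any common size;
\item the pair $(\mbf V,\psi)$ is deterministic or, more generally, independent of $\mbf U$.
\end{itemize}
If $M$ is a nontrivial $^*$-monomial of degree at most $q$ and $N\ge Cq^2$, then
\begin{equation}\label{eq:main}
\big|\E\,\psi(M(\mbf W))\big|\le \frac{Cq}{N},\qquad
\PP\big(|\psi(M(\mbf W))|\ge t\big)\le 2e^{-cNt^2}\quad(t>0).
\end{equation}
In particular, for fixed $L$ and any dependence of $\pi,\mbf V,\psi$ on $N$, the family $\mbf W$ converges almost surely and in expectation to a Haar unitary system.

Conversely, if $L\ge2$ and $\pi$ is not admissible, then for $V_\ell=1$ there is a deterministic state with $\psi(W_1W_2W_1^*W_2^*)=1$.
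\end{theorem}

The order in $N$ of both bounds in \eqref{eq:main} is optimal (Section \ref{sec:sharp}). For the model of Theorem \ref{th:CGLM}, we obtain a complete answer.

\begin{corollary}\label{cor:tensor}
Let $L\ge2$, and let $K_1(N),K_2(N)$ be arbitrary nonnegative integers. The following are equivalent.
\begin{enumerate}
\item For all unitaries $\mbf V$ of any size and all states $\psi$, with $(\mbf V,\psi)$ independent of $\mbf U$, the family \eqref{eq:CGLM} converges almost surely to a Haar unitary system.
\item For all large $N$, at least one of $K_1(N),K_2(N)$ is not a multiple of $N$.
\end{enumerate}
\end{corollary}

We derive Theorem \ref{th:main} from a statement about deterministic matrices. For $\mbf a=(a_1,\dots,a_r)\in\UN^r$, put $a_0=1$ and
\[\eps(\mbf a)=\max_{0\le i<j\le r}|\tr(a_i^*a_j)|.\]

\begin{theorem}\label{th:class}
For every $r\ge1$ there is a constant $C_r$ such that the following holds. Let $\mbf a\in\UN^r$, let $\pi$ be an admissible representation of $\UN^r$, let $\xi,\xi'$ be unit vectors, and let
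\begin{equation}\label{eq:f}
f(g)=\big\langle\xi,\pi(ga_1g^*,\dots,ga_rg^*)\xi'\big\rangle,
\end{equation}
where $g$ is Haar distributed on $\UN$. Then, for all $p\ge2$,
\[|\E f|\le C_r\Big(\eps(\mbf a)+\frac1N\Big),\qquad
\|f\|_{p}\le C_r\Big(\eps(\mbf a)+\sqrt{\frac pN}\Big).\]
\end{theorem}

\begin{remark}
For $r=1$, the first inequality is a bound on character ratios, and \cite{AGKL} gives much stronger bounds when the dimension is large. Our contribution is the case $r\ge2$ and the moment bound.
\end{remark}

\begin{corollary}\label{cor:words}
Let $w_1,\dots,w_r$ be distinct nontrivial elements of the free group $\mathbb F_L$, of length at most $q$. Let $\pi$ be an admissible representation of $\UN^r$, let $\xi,\xi'$ be unit vectors, and put $F=\langle\xi,\pi(w_1(\mbf U),\dots,w_r(\mbf U))\xi'\rangle$. There is a constant $C_r'$, depending only on $r$, such that if $N\ge C_r'q^2$, then
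\[|\E F|\le C_r'q/N,\qquad \|F\|_p\le C_r'\sqrt{p/N}\quad(p\ge2).\]
\end{corollary}

The words may satisfy relations: the corollary applies, for instance, to $(U,U^2,\dots,U^r)$. Finally, the Haar distribution and the independence assumption can each be relaxed.

\begin{corollary}\label{cor:ext}
The almost sure convergence in Theorem \ref{th:main} remains true under either of the following changes.
\begin{enumerate}
\item $\mbf U$ is any family of unitary matrices whose law is invariant under simultaneous unitary conjugation, and which converges almost surely, for $\tr$, to a Haar unitary system.
\item $\mbf V$ and $\psi$ depend on $\mbf U$ in an arbitrary way, but $\psi(P\otimes1)=1$ for a deterministic orthogonal projection $P$ of rank $o(N)$ on the space of $\pi$.
\end{enumerate}
\end{corollary}

\subsection{Organization of Paper}

Section \ref{sec:background} collects standard facts. Section \ref{sec:low} treats representations of small degree. Section \ref{sec:high} treats the remaining ones and proves Theorem \ref{th:class}. Theorem \ref{th:main} and the corollaries are proved in Section \ref{sec:proofmain}, and their optimality is discussed in Section \ref{sec:discussion}.

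\section{Background in Free Probability and Representation Theory}\label{sec:background}

For the representation theory in this section we refer to \cite{GW}. Inner products are linear in the second variable, and $H_\rho$ is the space of a representation $\rho$.

\subsection{Haar Unitary Systems}\label{sec:free}

When evaluated in $L$ unitaries, a $^*$-monomial $M$ reduces to an element of $\mathbb F_L$. We call $M$ \emph{nontrivial} if this element is not the identity. A \emph{Haar unitary system} is a family of $^*$-free Haar unitaries, that is, a family of unitaries all of whose nontrivial $^*$-monomials have expectation zero. Accordingly, unitary random matrices $\mbf W$ converge to a Haar unitary system \emph{almost surely} for the states $\psi_N$ if $\psi_N(M(\mbf W))\to0$ almost surely for every nontrivial $M$. They converge \emph{in expectation} if $\E\,\psi_N(M(\mbf W))\to0$.

\subsection{Degree and Level}

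The irreducible representations $\rho_\lambda$ of $\UN$ are indexed by their highest weights, the nonincreasing sequences $\lambda\in\Z^N$. We define the \emph{degree} and the \emph{level} by
\[\deg\rho_\lambda=\sum_i|\lambda_i|,\qquad \lev\rho_\lambda=\min_{m\in\Z}\sum_i|\lambda_i-m|.\]
The level, which is also used in \cite{MdlS}, depends only on the restriction to the special unitary group $\SU$. It vanishes exactly when $\rho_\lambda$ is one-dimensional. After tensoring with a suitable power of the determinant, the degree equals the level.

Let $\T^{k,l}=(\C^N)^{\otimes k}\otimes(\overline{\C^N})^{\otimes l}$. It has $k$ \emph{plain} legs, on which $g\in\UN$ acts by $g$, and $l$ \emph{conjugate} legs, on which it acts by $\bar g$. To \emph{contract} a plain leg with a conjugate leg is to set their indices equal and sum. A tensor is \emph{traceless} if all such contractions vanish.

Write $\lambda^\pm=\sum_i\max(\pm\lambda_i,0)$. Inspection of the weights shows that every constituent $\rho_\lambda$ of $\T^{k,l}$ has $(\lambda^+,\lambda^-)=(k-s,l-s)$ for some $s\ge0$. Conversely, $\rho_\lambda$ embeds in $\T^{\lambda^+,\lambda^-}$. Its image consists of traceless tensors, because contractions are intertwiners into a space that does not contain $\rho_\lambda$. It follows that degree and level are subadditive: for example, the constituents of $\rho\otimes\rho'$ have level at most $\lev\rho+\lev\rho'$.

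\subsection{Invariant Tensors}

A permutation $\sigma\in\mathcal S_n$ matches the plain legs of $\T^{n,n}$ with its conjugate legs. Let $\omega_\sigma$ be the unit vector obtained by placing $N^{-1/2}\sum_be_b\otimes\bar e_b$ on each matched pair. By Schur--Weyl duality, these vectors span the $\UN$-invariant tensors. We have $\langle\omega_\sigma,\omega_\tau\rangle=N^{-|\sigma^{-1}\tau|}$, where $|\sigma|$ is $n$ minus the number of cycles of $\sigma$. Jucys' identity \cite{Juc} in the group algebra reads
\begin{equation}\label{eq:jucys}
\sum_{\sigma\in\mathcal S_n}x^{|\sigma|}\sigma=\prod_{j=2}^n\Big(1+x\sum_{i<j}(i\ j)\Big),
\end{equation}
and the factors commute. Its use for this Gram matrix is familiar from Weingarten calculus \cite{ZJ}.

\begin{lemma}\label{lem:gram}
Let $n\le N/2$ and $z\in\T^{n,n}$. Then $\sum_\sigma|\langle\omega_\sigma,z\rangle|^2\le2^n\|z\|^2$. If $z$ is invariant, then $\sum_\sigma|\langle\omega_\sigma,z\rangle|^2\ge2^{-n}\|z\|^2$, and $z=\sum_\sigma z_\sigma\omega_\sigma$ with $\sum_\sigma|z_\sigma|^2\le2^n\|z\|^2$.
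\end{lemma}

\begin{proof}
The Gram matrix is the image of \eqref{eq:jucys}, with $x=1/N$, in the regular representation. Each factor is self-adjoint with spectrum in $[1/2,3/2]$. So the Gram matrix has spectrum in $[2^{-n},2^n]$, which gives all three claims.
\end{proof}

\subsection{Casimir Operators}

Fix an orthonormal basis $(X_\alpha)$ of the traceless Hermitian matrices, for the inner product $\Tr(XY)$. For a representation $\rho$ of $\SU$, define $d\rho$ by $\rho(e^{iX})=e^{i\,d\rho(X)}$, and extend it complex-linearly to $\mathrm M_N(\C)$ with $d\rho(1)=0$. The \emph{Casimir operator} of $\rho$ is $\sum_\alpha d\rho(X_\alpha)^2$. On $\rho_\lambda$ it is the scalar
\begin{equation}\label{eq:casimir}
\kappa(\rho_\lambda)=\sum_i(\lambda_i-\bar\lambda)^2+\sum_{i<j}(\lambda_i-\lambda_j),\qquad\bar\lambda=\frac1N\sum_i\lambda_i.
\end{equation}
If $\lev\rho_\lambda=d$, the first sum is at most $d^2$ and the second is at most $Nd$. Also, $\sum_i|\lambda_i-\lambda_j|\ge d$ for every $j$. Hence
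\begin{equation}\label{eq:caslevel}
Nd/2\le\kappa(\rho_\lambda)\le Nd+d^2.
\end{equation}

\section{Representations of Small Degree}\label{sec:low}

\subsection{Proof Overview Part 1}

In this section and the next, we fix $\mbf a\in\UN^r$ and write $\eps=\eps(\mbf a)$. For a representation $\pi$ of $\UN^r$, let
\[T_\pi=\E\,\pi(ga_1g^*,\dots,ga_rg^*).\]
This operator is block diagonal for any decomposition of $\pi$ into irreducible representations. The latter are external tensor products $\rho_1\boxtimes\dots\boxtimes\rho_r$. The goal of this section is to prove the following two estimates.

\begin{proposition}\label{prop:lowmean}
Let $\pi=\rho_1\boxtimes\dots\boxtimes\rho_r$ be irreducible, $d=\max_i\deg\rho_i$ and $D=\sum_i\deg\rho_i$. If $D\le N/2$ and $T_\pi\ne0$, there is an integer $n\in[d,D]$ such that
\[\|T_\pi\|\le\big(2\eps+4\sqrt{n/N}\big)^n.\]
If $n=1$, then moreover $\|T_\pi\|\le2\eps$.
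\end{proposition}

\begin{proposition}\label{prop:lowmom}
Let $\pi,d,D$ be as above, with $d\ge1$ and no restriction on $D$, and let $f$ be as in \eqref{eq:f}. For every integer $k\ge1$,
\[\|f\|_{2k}\le\big(10\eps+30\sqrt{kD/N}\big)^d.\]
\end{proposition}

We first express $\|T_\pi\|$ in terms of two invariant vectors. Expanding them in the $\omega_\sigma$ gives Proposition \ref{prop:lowmean}. We then apply that proposition to the constituents of $\pi^{\otimes k}\otimes\bar\pi^{\otimes k}$. It is weak on constituents of small degree, but we show that these carry little of the mass of a product vector.

\subsection{Reduction to Invariant Vectors}

\begin{lemma}\label{lem:reduction}
Let $\pi=\rho_1\boxtimes\dots\boxtimes\rho_r$ be irreducible. There exist an irreducible representation $\rho_0$ of $\UN$ with $\deg\rho_0\le\sum_{i\ge1}\deg\rho_i$, and unit vectors $x,y$ invariant under $\rho_0\otimes\dots\otimes\rho_r$, such that
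\[\|T_\pi\|=\langle x,\hat ay\rangle,\qquad \hat a=\rho_0(a_0)\otimes\dots\otimes\rho_r(a_r).\]
\end{lemma}

\begin{proof}
The operator $T_\pi$ commutes with the representation $g\mapsto\pi(g,\dots,g)$. In the isotypic decomposition $\bigoplus_\theta H_\theta\otimes \C^{m_\theta}$ of that representation, it has the form $\bigoplus_\theta1\otimes T_\theta$. Choose a block of largest norm and a pair of top singular vectors of $T_\theta$. This gives isometric intertwiners $I,I':H_\theta\to H_\pi$ with
\[\|T_\pi\|\cdot1=I^*T_\pi I'=\E\big[\theta(g)I^*\pi(\mbf a)I'\theta(g)^*\big].\]
So $\|T_\pi\|$ is the normalized trace of $I^*\pi(\mbf a)I'$. Take $\rho_0=\bar\theta$ and $x=(\dim\theta)^{-1/2}\sum_b\bar h_b\otimes Ih_b$, where $(h_b)$ is an orthonormal basis of $H_\theta$. Define $y$ in the same way from $I'$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lowmean}}

Apply Lemma \ref{lem:reduction}. Realize each $\rho_i$, $0\le i\le r$, in traceless tensors with $\deg\rho_i$ legs, and give these legs the color $i$. Since the center of $\UN$ fixes $x$, the total numbers of plain and conjugate legs are equal, say to $n$. Thus $x,y\in\T^{n,n}$ and $n\le D$. We extend $\hat a$ to $\T^{n,n}$ by letting $a_i$ act on the legs of color $i$.

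Call a matching \emph{proper} if it never joins two legs of the same color. If $\tau$ is not proper, then $\langle x,\hat a\omega_\tau\rangle=0$, because $\hat a^*x$ is traceless in each color. Expanding $x$ and $y$ by Lemma \ref{lem:gram}, we get
\begin{equation}\label{eq:expand}
\|T_\pi\|=\sum_{\sigma}\ \sum_{\tau\text{ proper}}\overline{x_\sigma}\,y_\tau\,\langle\omega_\sigma,\hat a\omega_\tau\rangle .
\end{equation}
As $T_\pi\neq0$, a proper matching exists. Each of its $n$ pairs contains at most one leg of a given color, so $n\ge d$.

The number $N^n\langle\omega_\sigma,\hat a\omega_\tau\rangle$ is a product of traces of $N\times N$ unitary matrices, one for each cycle of $\sigma^{-1}\tau$. If $\tau$ is proper, a fixed point contributes a factor $\Tr(a_ia_j^*)$ with $i\ne j$. Therefore
\[|\langle\omega_\sigma,\hat a\omega_\tau\rangle|\le\eps^{\fix(\sigma^{-1}\tau)}N^{-|\sigma^{-1}\tau|},\]
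where $\fix$ counts fixed points. As a matrix on $\mathcal S_n\times\mathcal S_n$, the right-hand side has all row and column sums equal to $h_n=\sum_\sigma\eps^{\fix(\sigma)}N^{-|\sigma|}$. Its norm is thus at most $h_n$, and \eqref{eq:expand} gives $\|T_\pi\|\le2^nh_n$.

Clearly $h_1=\eps$. A permutation of $j$ points without a fixed point has $|\sigma|\ge j/2$. So for $1\le j\le n$, applying the trivial character to \eqref{eq:jucys},
\[\sum_{\sigma\in\mathcal S_j,\ \fix(\sigma)=0}N^{-|\sigma|}\le\Big(\frac nN\Big)^{j/2}\sum_{\sigma\in\mathcal S_j}n^{-|\sigma|}\le\Big(2\sqrt{\frac nN}\Big)^{j}.\]
Summing over the set of fixed points yields $h_n\le(\eps+2\sqrt{n/N})^n$. \qed

\subsection{Proof of Proposition \ref{prop:lowmom}}

For $0\le j\le n$, let $Z_j$ be the orthogonal projection of $\T^{n,n}$ onto the sum of its constituents of degree $2j$. These projections add up to the identity. We use the same symbol for an operator and for its tensor product with an identity.

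\begin{lemma}\label{lem:mass}
Let $\rho$ be irreducible of degree $d$, realized in traceless tensors. Let $H'$ be a finite-dimensional Hilbert space and $\xi\in H_\rho\otimes H'$ a unit vector. Put $n=kd$, and regard $\Xi=\xi^{\otimes k}\otimes\bar\xi^{\otimes k}$ as a vector of $\T^{n,n}\otimes(H'\otimes\overline{H'})^{\otimes k}$. If $n\le N/4$, then
\[\|Z_j\Xi\|^2\le16^n\binom nj\Big(\frac nN\Big)^{n-j}.\]
\end{lemma}

Assume the lemma for the moment, and put $\beta=2\eps+4\sqrt{2kD/N}$. It suffices to prove that $\|f\|_{2k}\le(5\beta)^d$. Since $|f|\le1$, we may suppose that $\beta\le1$, and then $2kD\le N/16$. We may also suppose that $\deg\rho_1=d$.

Let $\Pi=\pi^{\otimes k}\otimes\bar\pi^{\otimes k}$ and $n=kd$. Form $\Xi,\Xi'$ from $\xi,\xi'$ as in the lemma, with $\rho=\rho_1$. Then $\E|f|^{2k}=\langle\Xi,T_\Pi\Xi'\rangle$. The $Z_j$ are sums of isotypic projections for the first factor of $\UN^r$, so they preserve $H_\Pi$ and commute with $\Pi$. An irreducible constituent of $\Pi$ in the range of $Z_j$ has total degree at most $2kD$, and its first factor has degree $2j$. Proposition \ref{prop:lowmean} gives $\|T_\Pi Z_j\|\le\beta^{2j}$. Hence
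\[\E|f|^{2k}\le\sum_{j=0}^n\beta^{2j}\|Z_j\Xi\|\,\|Z_j\Xi'\|\le16^n\Big(\beta^2+\frac nN\Big)^n\le(5\beta)^{2kd},\]
where we used $n/N\le\beta^2/32$. \qed

\subsubsection{Proof of Lemma \ref{lem:mass}}

Let $s=n-j$. Let $\m$ range over the partial matchings of $s$ plain legs with $s$ conjugate legs of $\T^{n,n}$, and let $\Gamma_\m$ be the contraction along $\m$. The positive operator
\[R=N^{-s}\sum_\m\Gamma_\m^*\Gamma_\m\]
commutes with $\UN$, and therefore with $Z_j$. We claim that
\begin{equation}\label{eq:ZR}
Z_j\le16^nR.
\end{equation}

The range of $Z_j$ is an orthogonal sum of irreducible subspaces $H$ on each of which $R$ is a scalar $\nu$. We must show that $\nu\ge16^{-n}$. Realize $\overline H$ in the traceless tensors of $\T^{j,j}$, using $2j$ new legs. Let $z\in H\otimes\overline H\subset\T^{n+j,n+j}$ be an invariant unit vector. Then $\nu=N^{-s}\sum_\m\|\Gamma_\m z\|^2$.

If $\langle\omega_\sigma,z\rangle\ne0$, then $\sigma$ joins no two new legs. So it has exactly $s$ pairs of old legs, and these form a partial matching $\m$. The other pairs form a matching $\sigma'$ of $\T^{2j,2j}$, and
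\[\langle\omega_\sigma,z\rangle=N^{-s/2}\langle\omega_{\sigma'},\Gamma_\m z\rangle.\]
Since $2j\le n+j\le N/2$, two applications of Lemma \ref{lem:gram} give
\[2^{-n-j}\le\sum_\sigma|\langle\omega_\sigma,z\rangle|^2\le2^{2j}N^{-s}\sum_\m\|\Gamma_\m z\|^2=2^{2j}\nu.\]
This proves \eqref{eq:ZR}.

Now $\Xi$ is a product of $2k$ traceless unit tensors. If $\m$ joins two legs of one of them, then $\Gamma_\m\Xi=0$. Otherwise we can build $\Gamma_\m\Xi$ by attaching the $2k$ tensors one at a time. Each step is a matrix product, and the Hilbert--Schmidt norm is submultiplicative, so $\|\Gamma_\m\Xi\|\le1$. There are $\binom ns^2s!\le\binom nsn^s$ partial matchings. Thus $\langle\Xi,R\,\Xi\rangle\le\binom ns(n/N)^s$, and the lemma follows from \eqref{eq:ZR}. \qed

\section{Proof of Theorem \ref{th:class}}\label{sec:high}

\subsection{Proof Overview Part 2}

The estimates of Section \ref{sec:low} give nothing once the degree exceeds a small multiple of $N$. All of the remaining representations are covered by the next proposition.

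\begin{proposition}\label{prop:high}
For all $r\ge1$ and $0<\delta\le1$ there are $c,N_0>0$ with the following property. Suppose that $N\ge N_0$ and $\eps\le1/(40r)$. If $\pi=\rho_1\boxtimes\dots\boxtimes\rho_r$ is irreducible and $\max_i\lev\rho_i\ge\delta N$, then
\begin{enumerate}
\item $\|T_\pi\|\le e^{-cN}$;
\item $\E|f|^2\le e^{-cN}$ for every $f$ as in \eqref{eq:f}.
\end{enumerate}
\end{proposition}

To prove (1), we must show that the vectors $x$ and $\hat ay$ of Lemma \ref{lem:reduction} are almost orthogonal. From the Casimir operator we construct a self-adjoint operator $B$ that fixes $\hat ay$. This operator raises the level by a bounded amount, and its compression to the levels below a small multiple of $N$ has norm at most $1/4$. As $x$ has level zero, $B^mx$ decays geometrically for a number of steps proportional to $N$. For (2), the same method shows that $\xi\otimes\bar\xi$ has exponentially small mass in the low levels.

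\subsection{Two Operator Estimates}

Let $\Delta$ be a representation of $\SU$, and put $Y_\alpha=d\Delta(X_\alpha)$. For real $s\ge0$, let $Q_s$ be the orthogonal projection onto the sum of the constituents of level at most $s$. For an operator $B$ on $H_\Delta$, let
\[B^\natural=\int_{\SU}\Delta(g)B\Delta(g)^*\,dg,\qquad
\Lambda(B)=\sup_{\|v\|=1}\Big(\sum_\alpha\|[Y_\alpha,B]v\|^2\Big)^{1/2}.\]
The seminorm $\Lambda$ plays the role of a Lipschitz constant. The following lemma is an operator version of a transportation--information inequality in the sense of \cite{GLWY}.

\begin{lemma}\label{lem:compress}
If $B$ is self-adjoint and $s\le N$, then
\[\|Q_sBQ_s\|\le\|B^\natural\|+6\Lambda(B)\sqrt{s/N}.\]
\end{lemma}

\begin{proof}
Let $\mathcal L(B)=\sum_\alpha[Y_\alpha,[Y_\alpha,B]]$ and $B_t=e^{-t\mathcal L}B$. Since $\mathcal L$ is the Casimir operator of the conjugation representation, $B_t\to B^\natural$ as $t\to\infty$.

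Give $\SU$ the bi-invariant metric for which the $iX_\alpha$ are orthonormal. Its Ricci curvature is $N/2$ \cite[Appendix F]{AGZ}. By the Bakry--\'Emery gradient bound \cite[Section 3.2]{BGL}, the semigroup $P_t$ generated by the Laplace--Beltrami operator satisfies
\[|\nabla P_tF|^2\le e^{-Nt}P_t|\nabla F|^2\]
for smooth real functions $F$. Summing over coordinates extends this to vector-valued functions. Apply it to $F_B(g)=\Delta(g)B\Delta(g)^*v$. The left-invariant derivative of $F_B$ along $iX_\alpha$ is $F_{i[Y_\alpha,B]}$. Hence $P_tF_B=F_{B_t}$, and $|\nabla F_B|\le\Lambda(B)\|v\|$ everywhere. Evaluating at $g=1$, we obtain $\Lambda(B_t)\le e^{-Nt/2}\Lambda(B)$.

Let $\zeta$ be a unit vector in the range of $Q_s$. By \eqref{eq:caslevel}, $\sum_\alpha\|Y_\alpha\zeta\|^2\le2Ns$. As $[Y_\alpha,B_t]$ is skew-adjoint,
\[|\langle\zeta,\mathcal L(B_t)\zeta\rangle|=\Big|2\,\mathrm{Re}\sum_\alpha\langle Y_\alpha\zeta,[Y_\alpha,B_t]\zeta\rangle\Big|\le2\sqrt{2Ns}\,e^{-Nt/2}\Lambda(B).\]
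Finally $B-B^\natural=\int_0^\infty\mathcal L(B_t)\,dt$, so $|\langle\zeta,(B-B^\natural)\zeta\rangle|\le4\sqrt2\,\Lambda(B)\sqrt{s/N}$.
\end{proof}

We will apply this lemma to the cross terms of Casimir operators.

\begin{lemma}\label{lem:omega}
Let $\rho,\rho'$ be irreducible, with Casimir eigenvalues $\kappa,\kappa'$, and let $\Omega=\sum_\alpha d\rho(X_\alpha)\otimes d\rho'(X_\alpha)$. Then $\|\Omega\|\le\sqrt{\kappa\kappa'}$. If $0<\delta\le1$ and $S\ge\max(\kappa,\kappa',\delta N^2/2)$, then
\[\Big(\sum_\alpha\big\|[d\rho(X_\alpha)\otimes1,\Omega]v\big\|^2\Big)^{1/2}\le\frac{5S}{\sqrt\delta}\,\|v\|\]
for all $v\in H_\rho\otimes H_{\rho'}\otimes H'$, where $H'$ is any auxiliary space.
\end{lemma}

\begin{proof}
The first claim follows from the Cauchy--Schwarz inequality. For the second, let $E_{ab}$ be the matrix units. Consider the $N\times N$ operator matrices $\mathsf J,\mathsf J'$ with entries $\mathsf J_{ab}=d\rho(E_{ab})\otimes1$ and $\mathsf J'_{ab}=1\otimes d\rho'(E_{ab})$.

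The spectrum of $\mathsf J$ is classical (see \cite{Gre}), and we recall the computation. Let $\rho=\rho_\lambda$. The Casimir operator of $\overline{\C^N}\otimes H_\rho$ is $N-N^{-1}+\kappa-2\mathsf J$. By Pieri's rule, the constituents of this space have highest weights of the form $\lambda-e_m$. By \eqref{eq:casimir}, $\mathsf J$ acts on such a constituent as $\lambda_m-\bar\lambda+N-m$. Thus $\|\mathsf J\|\le\sqrt\kappa+N$, and likewise $\|\mathsf J'\|\le\sqrt{\kappa'}+N$.

Since $d\rho(1)=0$, the sum to be estimated is unchanged if $(X_\alpha)$ is replaced by the orthonormal basis $(E_{ab})$ of $\mathrm M_N(\C)$. We have $\Omega=\sum_{c,d}\mathsf J_{cd}\mathsf J'_{dc}$ and $[\mathsf J_{ab},\mathsf J_{cd}]=\delta_{bc}\mathsf J_{ad}-\delta_{ad}\mathsf J_{cb}$. The entries of $\mathsf J$ commute with those of $\mathsf J'$, so
\[[\mathsf J_{ab},\Omega]=(\mathsf J\mathsf J'-\mathsf J'\mathsf J)_{ab}.\]
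Moreover,
\[\sum_{a,b}\|(\mathsf J\mathsf J')_{ab}v\|^2=\sum_b\|\mathsf J\mathsf J'(e_b\otimes v)\|^2\le\|\mathsf J\|^2\sum_{a,b}\|\mathsf J'_{ab}v\|^2=\|\mathsf J\|^2\kappa'\|v\|^2,\]
and similarly for $\mathsf J'\mathsf J$. This proves the claim with the constant $2(\sqrt S+N)\sqrt S$, which is at most $2S(1+\sqrt{2/\delta})\le5S/\sqrt\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:high}}

\subsubsection{The Mean}

Take $\rho_0,x,y,\hat a$ from Lemma \ref{lem:reduction}, and let $\Delta=\rho_0\otimes\dots\otimes\rho_r$. Write $J_i(X)$ for $d\rho_i(X)$ acting on the $i$-th factor. Put
\[\Omega_{ij}=\sum_\alpha J_i(X_\alpha)J_j(X_\alpha),\qquad S=\sum_{i=0}^r\kappa(\rho_i),\qquad B=-\frac1S\sum_{i\ne j}\hat a\,\Omega_{ij}\,\hat a^*,\]
where the last sum is over ordered pairs in $\{0,\dots,r\}$. By \eqref{eq:caslevel}, $S\ge\delta N^2/2$. The Casimir operator of $\Delta$ is $S+\sum_{i\ne j}\Omega_{ij}$, and it annihilates $y$. So $B\hat ay=\hat ay$. Since $B$ is self-adjoint, for every $m\ge0$ we have
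\begin{equation}\label{eq:power}
\|T_\pi\|=\langle B^mx,\hat ay\rangle\le\|B^mx\|.
\end{equation}
We now establish three properties of $B$.

First, $B$ maps the range of $Q_s$ into that of $Q_{s+4}$. Indeed, the map $X\otimes v\mapsto J_i(X)v$ is an intertwiner from $\mathfrak{sl}_N\otimes H_\Delta$ to $H_\Delta$, and the adjoint representation has level $2$. So each $J_i(X)$ raises the level by at most $2$.

Second, we bound $B^\natural$. With $b=a_ja_i^*$, a change of orthonormal basis gives
\[\hat a\,\Omega_{ij}\,\hat a^*=\sum_\alpha J_i(X_\alpha)J_j(bX_\alpha b^*).\]
Conjugation by $\Delta(g)$ replaces $b$ by $gbg^*$. By Schur's lemma for the adjoint representation, the average over $g$ is $\frac{|\Tr b|^2-1}{N^2-1}\,\Omega_{ij}$. Since $\sum_{i\ne j}\sqrt{\kappa(\rho_i)\kappa(\rho_j)}\le rS$, Lemma \ref{lem:omega} gives, for large $N$,
\[\|B^\natural\|\le r\max\Big(\eps^2,\frac1{N^2-1}\Big)\le\frac18.\]

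Third, we bound $\Lambda(B)$. Only the terms $J_i(X_\alpha)$ and $J_j(X_\alpha)$ of $Y_\alpha$ can fail to commute with $\hat a\,\Omega_{ij}\hat a^*$. We have
\[[J_i(X_\alpha),\hat a\,\Omega_{ij}\hat a^*]=\hat a\,[J_i(a_i^*X_\alpha a_i),\Omega_{ij}]\,\hat a^*,\]
and $(a_i^*X_\alpha a_i)_\alpha$ is again an orthonormal basis. The same holds for $J_j$. By Lemma \ref{lem:omega} and the triangle inequality, $\Lambda(B)\le10r(r+1)/\sqrt\delta$.

Now let $s=\delta N/(480r(r+1))^2$ and $m=\lfloor s/4\rfloor$. Lemma \ref{lem:compress} gives $\|Q_sBQ_s\|\le1/4$. As $x$ lies in the range of $Q_0$, the first property gives $B^mx=(Q_sBQ_s)^mx$. By \eqref{eq:power}, $\|T_\pi\|\le4^{-m}$, which proves (1).

\subsubsection{The Second Moment}

We may assume that $\lev\rho_1\ge\delta N$, so that $\kappa:=\kappa(\rho_1)\ge\delta N^2/2$. Let $\SU$ act on $H=H_\pi$ through the factor $\rho_1$ only, and on $\overline H$ by the conjugate representation. Put $\gamma=10^{-5}\delta$, $s=\gamma N$ and $m=\lfloor s\rfloor$. Let $Q$ be the projection of $H\otimes\overline H$ onto the levels at most $s$. We claim that
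\begin{equation}\label{eq:productmass}
\|Q(\xi\otimes\bar\xi)\|^4\le2^{-m}.
\end{equation}

We add a third copy of the vector, as in the symmetric extension test for entanglement \cite{DPS}. On $H\otimes\overline H\otimes\overline H$, let $Q^{12}$ and $Q^{13}$ be the copies of $Q$ on the indicated factors. Define a positive operator $A$ on $H$ by $\langle u,Av\rangle=\langle u\otimes\bar\xi,Q(v\otimes\bar\xi)\rangle$. With $\zeta=\xi\otimes\bar\xi\otimes\bar\xi$,
\begin{equation}\label{eq:threecopy}
\|Q(\xi\otimes\bar\xi)\|^4=\langle\xi,A\xi\rangle^2\le\langle\xi,A^2\xi\rangle=\langle\zeta,Q^{13}Q^{12}\zeta\rangle\le\|Q^{13}Q^{12}\|.
\end{equation}

Let $\Omega_{13}$ be the operator of Lemma \ref{lem:omega} for the first and third factors, and let $B=-\Omega_{13}/\kappa$. The Casimir operator of the action on these two factors is $2\kappa(1-B)$. So $B$ commutes with $Q^{13}$, and \eqref{eq:caslevel} shows that $B\ge1-Ns/\kappa\ge1/2$ on the range of $Q^{13}$. Consequently,
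\begin{equation}\label{eq:Q13}
\|Q^{13}Q^{12}\|\le2^m\|B^mQ^{12}\|.
\end{equation}

Next let $\Delta$ be the action on the first two factors, extended trivially to the third. For this representation, $Q_s=Q^{12}$. As before, $B$ raises the level by at most $2$. We have $B^\natural=0$, because the average of $gX_\alpha g^*$ is zero. Lemma \ref{lem:omega} with $S=\kappa$ gives $\Lambda(B)\le5/\sqrt\delta$. By Lemma \ref{lem:compress},
\[\|Q_{3s}BQ_{3s}\|\le30\sqrt{3\gamma/\delta}\le1/4.\]
As $s+2m\le3s$, it follows that $\|B^mQ^{12}\|\le4^{-m}$. Together with \eqref{eq:threecopy} and \eqref{eq:Q13}, this proves \eqref{eq:productmass}.

The projection $Q$ commutes with $\pi\otimes\bar\pi$. Therefore
\[\E|f|^2=\langle\xi\otimes\bar\xi,\,T_{\pi\otimes\bar\pi}(\xi'\otimes\bar\xi')\rangle\le\|Q(\xi\otimes\bar\xi)\|+\|T_{\pi\otimes\bar\pi}(1-Q)\|.\]
Every irreducible constituent in the range of $1-Q$ has a first factor of level greater than $\gamma N$. So part (1), with $\gamma$ in place of $\delta$, bounds the second term by $e^{-cN}$. The first term is at most $2^{-m/4}$. After adjusting $c$ and $N_0$, this proves (2). \qed

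\subsection{Conclusion of the Proof}

Decompose $\pi$ into irreducible representations, and let $\xi_b,\xi_b'$ be the components of $\xi,\xi'$. Since $\sum_b\|\xi_b\|\|\xi_b'\|\le1$, the triangle inequality reduces Theorem \ref{th:class} to the case $\pi=\rho_1\boxtimes\dots\boxtimes\rho_r$. Tensoring the $\rho_i$ with powers of the determinant multiplies $f$ by a constant of modulus one. So we may assume that $\deg\rho_i=\lev\rho_i$ for all $i$. Let $d$ be the largest of these numbers and $D\le rd$ their sum. By admissibility, $d\ge1$.

As $|f|\le1$, we may assume, after enlarging $C_r$, that $\eps\le1/(40r)$ and that $N$ is large in terms of $r$. Put $\delta=1/(120^2r)$. Below, $c>0$ depends only on $r$.

We begin with the mean. If $d>\delta N$, then $\|T_\pi\|\le e^{-cN}\le1/(cN)$ by Proposition \ref{prop:high}. Otherwise Proposition \ref{prop:lowmean} applies, unless $T_\pi=0$, and the integer $n\geq1$ that it provides satisfies $2\eps+4\sqrt{n/N}\le1/2$. If $n=1$, then $\|T_\pi\|\le2\eps$. If $n\ge2$, then
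\[\|T_\pi\|\le2^{2-n}\big(8\eps^2+32n/N\big)\le8\eps^2+64/N.\]
This proves the first inequality of the theorem.

For the second, it suffices to treat even integers $p=2k$. There are three cases.
\begin{itemize}
\item Suppose that $kd\le\delta N$. Then $10\eps+30\sqrt{rkd/N}\le1/2$. Since $2^{1-d}\sqrt d\le1$, Proposition \ref{prop:lowmom} gives
\[\|f\|_{2k}\le2^{1-d}\big(10\eps+30\sqrt{rkd/N}\big)\le10\eps+30\sqrt{rk/N}.\]
\item Suppose that $d\le\delta N<kd$. Let $k'=\lfloor\delta N/d\rfloor$, so that $1\le k'<k$ and $\delta N/2\le k'd\le\delta N$. As $|f|\le1$, Proposition \ref{prop:lowmom} gives
\[\E|f|^{2k}\le\E|f|^{2k'}\le2^{-2k'd}\le2^{-\delta N}.\]
\item Suppose that $d>\delta N$. Then $\E|f|^{2k}\le\E|f|^2\le e^{-cN}$ by Proposition \ref{prop:high}.
\end{itemize}
In the last two cases, $\|f\|_{2k}\le e^{-cN/(2k)}\le\sqrt{k/(cN)}$. This completes the proof of Theorem \ref{th:class}. \qed

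\section{Proof of Theorem \ref{th:main} and the Corollaries}\label{sec:proofmain}

\subsection{Words in Haar Unitary Matrices}

We need a quantitative form of Voiculescu's theorem. The argument, by concentration and Schwinger--Dyson equations, is standard (see \cite{Has} for the latter). We include it to keep track of the length of the word.

\begin{lemma}\label{lem:trace}
There is an absolute constant $C$ such that, for every nontrivial $u\in\mathbb F_L$ of length at most $q$, all $N\ge Cq^2$ and all $p\ge2$,
\[\|\tr u(\mbf U)\|_p\le Cq\sqrt p/N.\]
\end{lemma}

\begin{proof}
By \cite[Corollary 17]{MM}, a real function $F$ on $\UN^L$ that is $1$-Lipschitz for the $\ell^2$-sum of the Hilbert--Schmidt metrics satisfies $\PP(F\ge\E F+t)\le e^{-cNt^2}$, with $c$ absolute. The function $\tr u$ is $q/\sqrt N$-Lipschitz. Hence, for an absolute constant $C_0$,
\begin{equation}\label{eq:conc}
\|\tr u-\E\tr u\|_p\le C_0q\sqrt p/N.
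\end{equation}
Assume that $N\ge(1+2C_0^2)q^2$. We show that $|\E\tr u|\le q/N$, by induction on the length $m\le q$ of $u$.

We may suppose that $u=y_1\cdots y_m$ is cyclically reduced and, by symmetry, that $y_1=U_1$. For Hermitian $X$, the quantity $\E\Tr(Xu)$ is unchanged when $U_1$ is replaced by $e^{itX}U_1$. Differentiate at $t=0$ and sum over an orthonormal basis of the Hermitian matrices, using $\sum_X\Tr(XAXB)=\Tr A\Tr B$. This gives
\begin{align*}
\E\tr u={}&\sum_{j:\,y_j=U_1^{-1}}\E\big[\tr(y_1\cdots y_j)\tr(y_{j+1}\cdots y_m)\big]\\
&-\sum_{j\ge2:\,y_j=U_1}\E\big[\tr(y_1\cdots y_{j-1})\tr(y_j\cdots y_m)\big].
\end{align*}
For $m=1$ both sums are empty. In general $y_m\ne U_1^{-1}$, so all the subwords on the right are nontrivial and shorter than $u$. By the induction hypothesis, \eqref{eq:conc} and the Cauchy--Schwarz inequality,
\[|\E\tr u|\le q\,(1+2C_0^2)\,q^2/N^2\le q/N.\]
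Combining this bound with \eqref{eq:conc} proves the lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:words}]
Let $\mbf a=(w_1(\mbf U),\dots,w_r(\mbf U))$ and $w_0=1$. The words $w_i^{-1}w_j$, $i<j$, are nontrivial and have length at most $2q$. Lemma \ref{lem:trace} gives
\[\|\eps(\mbf a)\|_p\le Cr(r+1)q\sqrt p/N.\]
If $g$ is Haar distributed and independent of $\mbf U$, then $g\mbf ag^*$ has the law of $\mbf a$. Apply Theorem \ref{th:class} conditionally on $\mbf U$, integrate, and use $q\le\sqrt N$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

By conditioning, we may assume that $\mbf V$ and $\psi$ are deterministic. Let $w\ne1$ be the reduced word defined by $M$. Let $\check w$ be obtained from $w$ by inverting each letter while keeping the order of the letters. It is again reduced and nonempty, and its first letter differs from that of $w$. So $w$ and $\check w$ are distinct and nontrivial.

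Since $U_\ell^{\tp}=\overline{U_\ell^{-1}}$, we have $w(\mbf U^{\tp})=\overline{\check w(\mbf U)}$. The representation $\pi'(g,h)=\pi(g,\bar h)\otimes1$ is admissible, and for every unit vector $\xi$,
\begin{equation}\label{eq:rewrite}
\langle\xi,M(\mbf W)\xi\rangle=\big\langle\xi,\pi'(w(\mbf U),\check w(\mbf U))\,\xi'\big\rangle,\qquad\xi'=(1\otimes w(\mbf V))\xi.
\end{equation}
The vector $\xi'$ is a deterministic unit vector. Every state is a convex combination of vector states, so Corollary \ref{cor:words} with $r=2$ gives
\[|\E\,\psi(M(\mbf W))|\le C_2'q/N,\qquad\|\psi(M(\mbf W))\|_p\le C_2'\sqrt{p/N}\quad(p\ge2).\]
Given $t>0$, put $p=Nt^2/(eC_2')^2$. If $p\ge2$, Markov's inequality bounds the probability in \eqref{eq:main} by $e^{-p}$. If $p<2$, then $2e^{-p/4}>1$. In both cases the probability is at most $2e^{-p/4}$, which proves \eqref{eq:main}. There are countably many $^*$-monomials, so the Borel--Cantelli lemma gives almost sure convergence.

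For the converse, let $\xi$ be a unit vector spanning a one-dimensional subrepresentation of $\pi$. It is an eigenvector of every $W_\ell$, so it is fixed by $W_1W_2W_1^*W_2^*$. Take for $\psi$ the vector state of $\xi$. \qed

\subsection{The Remaining Corollaries}

\begin{proof}[Proof of Corollary \ref{cor:tensor}]
The one-dimensional representations of $\UN$ are the powers $\det^m$. By the action of the center, $(\C^N)^{\otimes K}$ can contain $\det^m$ only if $K=mN$. In that case it does, as the subspace $(\bigwedge^N\C^N)^{\otimes m}$. So $\pi(g,h)=g^{\otimes K_1}\otimes h^{\otimes K_2}$ fails to be admissible exactly when $N$ divides both $K_1$ and $K_2$. The two implications now follow from the two parts of Theorem \ref{th:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ext}]
Fix a nontrivial $M$, and let $w,\check w$ be as above.

(1) The random variable $\eps_N=\eps(w(\mbf U),\check w(\mbf U))$ tends to zero almost surely. It is unchanged when $\mbf U$ is conjugated by an independent Haar unitary matrix. Conditionally on $\mbf U,\mbf V,\psi$, we apply \eqref{eq:rewrite}, Theorem \ref{th:class} and Markov's inequality with $p=Nt^2\ge2$ to the conjugated family. This gives
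\[\PP\big(|\psi(M(\mbf W))|\ge eC_2(\eps_N+t)\big)\le e^{-Nt^2}.\]
The Borel--Cantelli lemma concludes the proof.

(2) Let $m$ be the rank of $P$, and let $A=P\,\pi(w(\mbf U),w(\mbf U^{\tp}))\,P$. If $\psi(P\otimes1)=1$, then $|\psi(M(\mbf W))|\le\|A\|$, whatever $\mbf V$ may be. The unit sphere of the range of $P$ has a $1/4$-net with at most $9^{2m}$ points, and $\|A\|\le2\max|\langle\xi,A\xi'\rangle|$ over $\xi,\xi'$ in the net. By Corollary \ref{cor:words}, Markov's inequality and a union bound,
\[\PP(\|A\|\ge t)\le2\cdot9^{4m}e^{-cNt^2/4}\]
for large $N$. This is summable when $m=o(N)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Optimality}\label{sec:sharp}

Take $V_\ell=1$ and $M(\mbf W)=W_1$. For $\pi(g,h)=g\otimes\bar h$ and the vector state of $e_1\otimes e_1$, we have $\psi(W_1)=|U_1(1,1)|^2$, whose mean is $1/N$. For $\pi(g,h)=g$ and the vector state of $e_1$,
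\[\PP(|\psi(W_1)|\ge t)=(1-t^2)^{N-1}\ge e^{-2Nt^2},\qquad0<t\le1/2.\]
So neither the order $1/N$ nor the exponent $Nt^2$ in \eqref{eq:main} can be improved. We do not claim that the dependence on $q$ is optimal.

In the second example, $\E\|PU_1P\|^2\ge\operatorname{rank}(P)/N$ for every deterministic projection $P$. Since the numerical radius is at least half the norm, the condition on the rank in Corollary \ref{cor:ext} cannot be weakened either.

\subsection{Representations That Are Not Admissible}

For a general $\pi$, let $P_0$ be the projection onto the sum of the one-dimensional subrepresentations. Then $P_0\otimes1$ commutes with $\mbf W$, and Theorem \ref{th:main} applies on its complement. Hence the bounds \eqref{eq:main} hold for
\[\psi(M(\mbf W))-\psi\big((P_0\otimes1)M(\mbf W)\big).\]
In particular, almost sure convergence to a Haar unitary system holds whenever $\psi(P_0\otimes1)\to0$ almost surely. This covers $U_\ell^{\otimes K}\otimes\overline U_\ell^{\otimes K}\otimes V_\ell$ for arbitrary $K=K(N)$.

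\subsection{Strong Asymptotic Freeness}\label{sec:strong}

Theorem \ref{th:main} cannot be upgraded to convergence of operator norms, for a reason that goes back to Pisier \cite{Pis}. Let $\mathcal N$ be a finite $1/N$-net of $\UN^L$ for the operator norm, and let $V_\ell=\bigoplus_{\mbf u\in\mathcal N}\overline{u_\ell}$. These matrices are deterministic. Testing on the vector $\sum_be_b\otimes\bar e_b$, in the block of a point $\mbf u$ close to $\mbf U$, gives
\[\Big\|\sum_{\ell=1}^LU_\ell\otimes V_\ell\Big\|\ge L(1-1/N).\]
The corresponding norm for a Haar unitary system is $2\sqrt{L-1}$, which is smaller than $L$ when $L\ge3$. Convergence for every state chosen independently of $\mbf U$ thus persists in a range where strong convergence fails. When $V_\ell=1$, our results do not decide whether strong convergence holds for all admissible representations.

\end{document}
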